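\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Car}{\mathcal K^r}

\title[The number of ergodic measures of full dimension]{On the number of ergodic measures of full dimension for non-linear Lalley-Gatzouras carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every non-linear Lalley-Gatzouras carpet has finitely many ergodic measures of full dimension. For each $r>1$, the measure is unique on a $\mathrm C^r$ open and dense set of carpets which contains all general Sierpinski carpets. In particular, this confirms a conjecture of Luzia. Both results are sharp: for every $N$, the carpets with exactly $N$ such measures are $\mathrm C^1$ dense, and some affine carpet has exactly $N$.
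\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a mixing conformal repeller of class $\mathrm C^{1+\alpha}$, exactly one ergodic measure has the Hausdorff dimension of the repeller, and it is a Gibbs state \cite{Bo,R}. How many such measures can there be without conformality, and how many are there typically?

For the \emph{general Sierpinski carpets} of Bedford \cite{Be} and McMullen \cite{Mc} there is exactly one, by a theorem of Kenyon and Peres \cite{KP}. The self-affine carpets of Lalley and Gatzouras \cite{LG} have at least one. Gatzouras and Peres \cite{GP} conjectured uniqueness for a wide class of repellers, but Barral and Feng \cite{BF} found a Lalley-Gatzouras carpet with exactly two.

We study the \emph{non-linear Lalley-Gatzouras carpets} of \cite{L3}. They are generated by maps $f_{ij}(x,y)=(a_{ij}(x,y),b_i(y))$ of the unit square, $1\le i\le m$, $1\le j\le m_i$, which contract more horizontally than vertically (see Section \ref{s2}). Luzia \cite{L1,L2,L3} proved that they carry an ergodic measure of full dimension. In \cite[Theorem 2]{L3} he proved uniqueness under two restrictions. The carpet must belong to the subclass $\mathcal L$ where $a_{ij}$ is affine in $x$. It must also be close to a general Sierpinski carpet which is \emph{non-trivial}, meaning that the $m_i$ are at least $2$ and not all equal. He conjectured that the restriction to $\mathcal L$ is unnecessary.

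We prove this as part of a description of the whole class. Fix the alphabet and a real number $r>1$. Let $\Car$ be the space of carpets of class $\mathrm C^r$, with the $\mathrm C^r$ topology. Let $N(K)$ be the number of ergodic measures of full dimension of a carpet $K$.

\begin{theorem}\label{t1}
For every $K\in\Car$ we have $1\le N(K)<\infty$. Each ergodic measure of full dimension is the Gibbs state of a H\"older-continuous potential.
\end{theorem}

\begin{theorem}\label{t2}
There is an open and dense set $\mathcal U\subset\Car$ such that:
\begin{enumerate}[(i)]
\item all general Sierpinski carpets, trivial or not, belong to $\mathcal U$;
\item each $K\in\mathcal U$ has exactly one ergodic measure of full dimension;
\item this measure depends continuously on $K$ in the weak$^*$ topology;
\item $\mathcal U$ is the largest open set with property (ii).
\end{enumerate}
The set $\mathcal U$ also meets $\mathcal L$, and the class of affine Lalley-Gatzouras carpets, in dense subsets.
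\end{theorem}

The set $\mathcal U$ is defined in Section \ref{scrit} by uniqueness together with the non-vanishing of a $2\times2$ determinant. The next result shows that Theorem \ref{t1} admits no bound on $N(K)$, even for a fixed alphabet. It also shows that uniqueness holds on no non-empty $\mathrm C^1$ open set.

\begin{theorem}\label{t3}
Let $N\ge1$ be an integer.
\begin{enumerate}[(i)]
\item If $m\ge2$ and some $m_i\ge2$, then $\{K\in\Car\colon N(K)=N\}$ is dense in $\Car$ for the $\mathrm C^1$ topology.
\item For a suitable alphabet, there is an affine Lalley-Gatzouras carpet with $N(K)=N$.
\end{enumerate}
\end{theorem}

For the alphabets excluded in (i), every carpet has $N(K)=1$, by Proposition \ref{pcrit}(b).

The one-parameter family of Gibbs states in Section \ref{sfin} is a variant of the family in \cite{L2,L3}. Instead of estimating second derivatives along it, as in \cite{L3}, we show that the measures of full dimension correspond to critical points of an analytic function of two variables. Analyticity was used to prove finiteness in other settings by Wolf \cite{W} and by Buzzi, Kloeckner and Leplaideur \cite{BKL}. The skew-product form is essential for us. The complementary case of dominated surface repellers without an invariant strong unstable line field was recently studied by Li, Pan, Tong and Xu \cite{LPTX}, who computed their dimension.

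Section \ref{s2} defines the carpets and constructs the perturbations we need. Section \ref{s3} characterizes the measures of maximal dimension, proves Theorem \ref{t1} and gives a criterion for uniqueness. Theorems \ref{t2} and \ref{t3} are proved in Sections \ref{s4} and \ref{s5}.

\section{Non-linear Lalley-Gatzouras carpets}\label{s2}

\subsection{Definition}
We use the definitions of \cite{L3}. A \emph{simple function system} is a finite family of $\mathrm C^r$ maps of $[0,1]$ into itself, with pairwise disjoint images and derivatives of modulus in $(0,1)$. Let $\mathcal I=\{(i,j)\colon 1\le i\le m,\ 1\le j\le m_i\}$, where $m,m_i\ge1$. A \emph{carpet} $K\in\Car$ is a family of $\mathrm C^r$ maps $f_{ij}\colon[0,1]^2\to[0,1]^2$, $(i,j)\in\mathcal I$, such that:
\begin{itemize}
\item[(H1)] $f_{ij}(x,y)=(a_{ij}(x,y),b_i(y))$;
\item[(H2)] $\{b_i\}_i$ is a simple function system;
\item[(H3)] $\{a_{ij}(\cdot,y)\}_j$ is a simple function system for all $i$ and $y$;
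\item[(H4)] $|\partial_xa_{ij}(x,y)|<|b_i'(y)|$ everywhere.
\end{itemize}
Its attractor is denoted by $\Lambda$. The carpet is an \emph{affine Lalley-Gatzouras carpet} if the maps are affine and $\partial_ya_{ij}=0$. It is a \emph{general Sierpinski carpet} if, in addition, all $\partial_xa_{ij}$ equal one positive constant and all $b_i'$ equal another. The set $\Car$ is locally closed in a Banach space. We put $\alpha=\min(r-1,1)$.

Let $T$ and $S$ be the shifts on $X=\mathcal I^{\mathbb N}$ and $Y=\{1,\dots,m\}^{\mathbb N}$, and let $\pi\colon X\to Y$ forget the symbols $j$. The coding maps $\chi\colon X\to\Lambda$ and $\chi_0\colon Y\to[0,1]$ are determined by $\chi(\omega)=f_{\omega_1}(\chi T\omega)$ and $\chi_0(\xi)=b_{\xi_1}(\chi_0S\xi)$. We identify measures on $X$ and on $\Lambda$ through $\chi$. The \emph{potentials} of $K$ are
\[
\psi(\xi)=-\log|b'_{\xi_1}(\chi_0S\xi)|,\qquad
\varphi(\omega)=-\log|\partial_xa_{\omega_1}(\chi T\omega)|.
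\]
They satisfy $0<\psi\circ\pi<\varphi$.

For a function $g$ on $X$ or $Y$ and $n\ge0$, let $\var_ng$ be the supremum of $|g(z)-g(z')|$ over points which agree in the first $n$ places. For $0<\theta<1$ put $|g|_\theta=\sup_n\theta^{-n}\var_ng$. Let $\Hol_\theta$ be the Banach space with norm $\|g\|_\theta=\|g\|_\infty+|g|_\theta$. Since $\var_ng\le2\|g\|_\infty$,
\begin{equation}\label{interp}
|g|_{\theta^\eta}\le(2\|g\|_\infty)^{1-\eta}|g|_\theta^\eta\qquad(0<\eta<1).
\end{equation}

\begin{lemma}\label{lcode}
Let $K\in\Car$. If $\tilde K\to K$ in $\mathrm C^1$, then $\|\tilde\chi-\chi\|_\infty=O(\|\tilde K-K\|_{\mathrm C^0})$ and the potentials converge uniformly. There is $\theta_0<1$ such that, if $\tilde K\to K$ in $\mathrm C^r$, the potentials stay bounded in $\Hol_{\theta_0}$ and converge in $\Hol_\theta$ for every $\theta>\theta_0$.
\end{lemma}

\begin{proof}
For large $L$, the maps of all carpets $\mathrm C^1$ close to $K$ contract the norm $|x|+L|y|$ by a fixed factor $\lambda<1$. In this norm the equation defining $\chi$ gives
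$\|\tilde\chi-\chi\|_\infty\le\|\tilde K-K\|_{\mathrm C^0}+\lambda\|\tilde\chi-\chi\|_\infty$.
Also $\tilde\chi$ maps $n$-cylinders to sets of diameter $O(\lambda^n)$. Take $\theta_0=\lambda^\alpha$ and use \eqref{interp}.
\end{proof}

\subsection{Hausdorff dimension}
Let $\M(T)$ and $\M(S)$ be the spaces of invariant probability measures. We write $h$ for entropy and $\mu(g)$ for $\int g\,d\mu$. For $\mu\in\M(T)$ with projection $\nu=\pi_*\mu$, set
\[
D(\mu)=\frac{h(\nu)}{\nu(\psi)}+\frac{h(\mu)-h(\nu)}{\mu(\varphi)},
\qquad D=\sup_{\mu\in\M(T)}D(\mu).
\]
We call $\mu$ a \emph{measure of maximal dimension}, or a \emph{maximizer}, if $D(\mu)=D$. As usual, $\hd\mu$ is the least Hausdorff dimension of a set of full measure, and $\mu$ has \emph{full dimension} if $\hd\mu=\hd\Lambda$.

\begin{theorem}[Luzia \cite{L1,L2,L3}]\label{tdim}
For every carpet, $\hd\Lambda=D$. An ergodic measure has full dimension if and only if it is a maximizer.
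\end{theorem}

The proofs in \cite{L1,L2} are written for $\mathrm C^2$ maps of the torus. For completeness, Section \ref{sdim} gives a short proof in the present generality.

\subsection{Perturbations}
We want to change $\psi$ in a prescribed way without changing $\varphi$. The difficulty is that a perturbation also moves the attractor. When $r<2$, a displacement of size $\tau$ can change the potentials by $\tau^\alpha\gg\tau$. We use the gaps of the attractor to make the displacement much smaller than the change in the derivative.

A \emph{direction} at $K$ is a tuple $g=(g_1,\dots,g_m)$ of $\mathrm C^{r-1}$ functions on $[0,1]$. We put $|g|=\max_i\|g_i\|_\infty$, and we also write $g$ for the function $\xi\mapsto g_{\xi_1}(\chi_0S\xi)$ on $Y$. The potential $\psi$ comes from a direction. So does every locally constant function $g$ on $Y$, with $|g|=\|g\|_\infty$.

\begin{lemma}\label{lpert}
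Let $K\in\Car$. There are $C,\varepsilon_0>0$ and carpets $K_{g,n}\in\Car$, defined for directions with $|g|\le\varepsilon_0$ and integers $n\ge1$, as follows. They have the same $a_{ij}$ as $K$, depend continuously on $g\in(\mathrm C^{r-1})^m$, and satisfy $\|K_{g,n}-K\|_{\mathrm C^1}\le C|g|$. Moreover, uniformly for $g$ in bounded subsets of $(\mathrm C^{r-1})^m$:
\begin{enumerate}[(a)]
\item if $|g|\le\varepsilon_0$, the potentials of $K_{g,n}$ converge uniformly to $(\psi+g,\varphi)$ as $n\to\infty$;
\item with $n=\lceil\tau^{-1/(\alpha r)}\rceil$, the carpets $K_{\tau g}:=K_{\tau g,n}$ converge to $K$ in $\mathrm C^r$ as $\tau\downarrow0$, and their potentials are $(\psi+\tau g,\varphi)+o(\tau)$ in $\Hol_\theta$, for some $\theta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0=\chi_0(Y)$ and divide $[0,1]$ into $n$ equal intervals $I_k$. There is $\kappa>0$, independent of $n$, such that each $I_k$ contains an interval $J_k$ of length $3\kappa/n$ disjoint from $\Lambda_0$. This is clear if the middle third of $I_k$ misses $\Lambda_0$. Otherwise $I_k$ contains an interval $b_{i_1}\circ\dots\circ b_{i_l}([0,1])$ of length comparable to $1/n$. By bounded distortion, a fixed proportion of that interval is the image of a first-level gap.

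Choose bump functions $\sigma_k$ of integral $1$, supported in the middle third of $J_k$, by rescaling one fixed smooth function. Define $K_{g,n}$ by replacing $b_i$ with $\tilde b_i=b_i+c_i$, where
\[
w_i=b_i'(e^{-g_i}-1),\qquad c_i(0)=0,\qquad c_i'=w_i-\sum_k\sigma_k\int_{I_k}w_i .
\]
The function $c_i$ vanishes at the endpoints of every $I_k$, and
\begin{equation}\label{cbounds}
\|c_i\|_\infty\le C|g|/n,\qquad\|c_i'\|_\infty\le C|g|,\qquad
\|c_i\|_{\mathrm C^r}\le Cn^{r-1}\|w_i\|_{\mathrm C^{r-1}}.
\end{equation}
For small $\varepsilon_0$, the map $\tilde b_i$ is monotone with the same image as $b_i$, and $K_{g,n}$ is a carpet. By Lemma \ref{lcode} the coding moves by $O(|g|/n)$, which is less than $\kappa/n$ if $\varepsilon_0$ is small. On the $\kappa/n$-neighbourhood of $\Lambda_0$ we have $\tilde b_i'=b_i'e^{-g_i}$. So the new potentials differ from $(\psi+g,\varphi)$ by $O((|g|/n)^\alpha)$ in the uniform norm. This gives (a).

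In (b), $\tau n^{r-1}\to0$ because $\alpha r>r-1$, so \eqref{cbounds} gives convergence in $\mathrm C^r$. The error in the potentials is therefore bounded in $\Hol_{\theta_0}$. Its uniform norm is $O(\tau^{\alpha+1/r})$, and $\alpha+1/r>1$. Apply \eqref{interp} with $\eta$ so small that $(\alpha+1/r)(1-\eta)>1$.
\end{proof}

\section{Properties of measures of maximal dimension}\label{s3}

In Sections \ref{sana}--\ref{scrit}, $(\psi,\varphi)$ is any \emph{pair} of H\"older-continuous functions on $Y$ and $X$ with $0<\psi\circ\pi<\varphi$. Birkhoff sums are denoted by $S_n$.

We use the following classical facts about full shifts \cite{Bo,PP,R}. Entropy is affine and upper semicontinuous. Each $\Phi\in\Hol_\theta$ has a unique equilibrium state. It is an ergodic Gibbs state, of positive entropy if there are at least two symbols. The pressure $P$ is real-analytic on $\Hol_\theta$, and its derivative at $\Phi$ is the equilibrium state. Its second derivative is positive semidefinite, and vanishes on $(v,v)$ exactly when $v$ is cohomologous to a constant. The normalized potential cohomologous to $\Phi-P(\Phi)$, whose transfer operator fixes $1$, is analytic in $\Phi$.

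\subsection{Analyticity of the relative pressure}\label{sana}
A H\"older function satisfying \eqref{rpv} below was constructed in \cite{DG,DGH}. We need it to depend analytically on the potential. This is in the spirit of \cite{R2,Ru}, and we give a direct proof.

\begin{proposition}\label{pana}
For each real H\"older function $\phi$ on $X$ there is a H\"older function $u(\phi)$ on $Y$ such that, for all $\nu\in\M(S)$,
\begin{equation}\label{rpv}
\max_{\pi_*\mu=\nu}\{h(\mu)-h(\nu)+\mu(\phi)\}=\nu(u(\phi)).
\end{equation}
Given $\theta$ and $R$, there is $\vartheta\in[\theta,1)$ such that $u$ is a real-analytic map from $\{\|\phi\|_\theta<R\}$ to $\Hol_\vartheta(Y)$.
\end{proposition}

\begin{proof}
For a word $v\in\{1,\dots,m\}^n$ and $g\in\Hol_\theta(X)$, define
\[
F_v(g)(\omega)=\log\sum_{w}\exp\big(S_n\phi(w\omega)+g(w\omega)\big),
\]
where $w$ runs over the words in $\mathcal I^n$ which project to $v$. Then $F_{vv'}=F_{v'}\circ F_v$, and $F_v$ commutes with adding constants.

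\emph{Real contraction.} Put $A=R/(1-\theta)$ and $\mathcal B=\{g\text{ real}\colon|g|_\theta\le A\}$. Suppose $g\in\mathcal B$ and $\omega,\omega'$ agree in the first $k\ge0$ places. The corresponding exponents in the sum differ by at most $A\theta^k$. Hence $F_v(\mathcal B)\subset\mathcal B$. The derivative of $F_v$ at $g$ is
\[
Lf(\omega)=\sum_wp_\omega(w)f(w\omega),
\]
where the probability vectors $p_\omega$ satisfy $p_\omega\ge e^{-2A\theta^k}p_{\omega'}$. Their total variation distance is at most $\min(1-c,2A\theta^k)$, with $c=e^{-2A}$. So, for complex $f$,
\[
\var_0Lf\le(1-c)\var_0f+\theta^n|f|_\theta,\qquad
|Lf|_\theta\le2A\var_0f+\theta^n|f|_\theta .
\]
The seminorm $[f]=\var_0f+\frac c{4A}|f|_\theta$ is equivalent to $|f|_\theta$. For a large $n=n_0$, depending only on $\theta$ and $R$, we get $[Lf]\le(1-c/2)[f]$.

\emph{Complex extension.} Fix a real $\phi_0$ with $\|\phi_0\|_\theta<R$ and a point $\omega^0\in X$. Let $\mathcal B_\varepsilon$ be the convex set of complex $g$ at $[\cdot]$-distance less than $\varepsilon$ from $\mathcal B$. Let $|v|\le n_0$ and $g\in\mathcal B_\varepsilon$, with $\varepsilon$ small, and let $\phi$ be complex and close to $\phi_0$. After subtracting $g(\omega^0)$ from $g$, all terms of the sum defining $F_v(g)$ have small argument, and modulus bounded away from $0$ and $\infty$. Thus $F_v(g)-g(\omega^0)$ extends to a bounded holomorphic function of $(\phi,g)$ with values in $\Hol_\theta$.

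Cauchy's estimates bound its first two derivatives on a smaller domain of the same kind. Decrease first $\varepsilon$ and then the neighbourhood of $\phi_0$. Then each $F_v$ with $|v|=n_0$ contracts $[\cdot]$ on $\mathcal B_\varepsilon$ by the factor $\kappa=1-c/4$ and maps $\mathcal B_\varepsilon$ into itself. Also $F_i(0)\in\mathcal B_\varepsilon$ for each symbol $i$.

\emph{The limit.} Let
\[
u^{(n)}(\xi)=\big(F_{\xi_2\dots\xi_n}(F_{\xi_1}(0))-F_{\xi_2\dots\xi_n}(0)\big)(\omega^0).
\]
For complex $\phi$, cut $\xi_2\dots\xi_n$ into blocks of length $n_0$ and a final shorter block, and compose the corresponding maps. This makes $u^{(n)}$ holomorphic in $\phi$. After $q$ blocks, the images of $F_{\xi_1}(0)$ and $0$ differ by a constant $c_q$ plus a function of norm $O(\kappa^q)$. A further map $F_v$ with $|v|\le n_0$ is Lipschitz and commutes with constants. Hence $u^{(n)}(\xi)=c_q+O(\kappa^q)$ for $qn_0\le n-1\le(q+1)n_0$, and
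\[
\|u^{(n+1)}-u^{(n)}\|_\infty=O(\kappa^{n/n_0}).
\]
Since $u^{(n)}$ depends on $n$ coordinates, it converges in $\Hol_\vartheta$ for $\vartheta>\kappa^{1/n_0}$, uniformly in $\phi$. The limit $u(\phi)$ is holomorphic.

For real $\phi$, telescoping gives
\[
F_{\xi_1\dots\xi_n}(0)(\omega^0)=\sum_{k=0}^{n-1}u^{(n-k)}(S^k\xi)=S_nu(\phi)(\xi)+O(1).
\]
The upper growth rate of the left side is the pressure of $\phi$ on the fibre $\pi^{-1}(\xi)$. By the relativized variational principle \cite{LW}, its $\nu$-integral is the supremum on the left of \eqref{rpv}. The supremum is attained by upper semicontinuity.
\end{proof}

\subsection{Characterization of measures of maximal dimension}
For $\mu\in\M(T)$ with projection $\nu$, put
\[
z(\mu)=\Big(\frac{\nu(\psi)}{\mu(\varphi)},\ \frac{h(\mu)-h(\nu)}{\mu(\varphi)}\Big).
\]

\begin{lemma}\label{lusc}
Every pair has a maximizer. Suppose that pairs $(\psi_n,\varphi_n)$ converge uniformly to a pair $(\psi,\varphi)$ and that they have maximizers $\mu_n\to\mu$. Then $\mu$ is a maximizer for $(\psi,\varphi)$, and $z(\mu_n)$, computed for the $n$th pair, tends to $z(\mu)$.
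\end{lemma}

\begin{proof}
In the formula
\[
D(\mu)=\Big(\frac1{\nu(\psi)}-\frac1{\mu(\varphi)}\Big)h(\nu)+\frac1{\mu(\varphi)}h(\mu)
\]
both coefficients are positive and continuous. So $D(\cdot)$ is upper semicontinuous. It also depends continuously on the pair, uniformly in $\mu$. This gives existence, and shows that the limit $\mu$ is a maximizer. Neither entropy can jump up in the limit, since then $D(\mu)>D$. So both entropies converge.
\end{proof}

Write $u_t=u(-t\varphi)$ and $\dot u_t=du_t/dt$. By \eqref{rpv}, $-\max\varphi\le\nu(\dot u_t)\le-\min\varphi$, and the unique zero of $t\mapsto\nu(u_t)$ is
\[
t(\nu)=\max_{\pi_*\mu=\nu}\frac{h(\mu)-h(\nu)}{\mu(\varphi)}.
\]
The function $t(\nu)$ is continuous in $\nu$. It is locally Lipschitz in $\varphi$ for the uniform norm, uniformly in $\nu$. Let $\underline t$ and $\overline t$ be its minimum and maximum on $\M(S)$.

For $(\beta,t)\in\mathbb R^2$ define
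\begin{equation}\label{defG}
\Delta(\beta,t)=\max_{\nu\in\M(S)}\frac{h(\nu)+\beta\nu(u_t)}{\nu(\psi)},\qquad
G(\beta,t)=t+\Delta(\beta,t).
\end{equation}
Equivalently, $\Delta$ is the number for which $\Phi=-\Delta\psi+\beta u_t$ has zero pressure. By Proposition \ref{pana} and the implicit function theorem, $G$ is jointly analytic in $(\beta,t)$ and $(\psi,\varphi)\in\Hol_\theta\times\Hol_\theta$. It is convex in $\beta$. The maximum in \eqref{defG} is attained only at the Gibbs state $\nu_{\beta,t}$ of $\Phi$.

Let $\mu_{\beta,t}$ be the Gibbs state of $\Theta=-t\varphi+(\Phi-u_t)\circ\pi$. For every $\mu$ with projection $\nu$,
\[
h(\mu)+\mu(\Theta)=\big[h(\mu)-h(\nu)-t\mu(\varphi)-\nu(u_t)\big]+\big[h(\nu)+\nu(\Phi)\big].
\]
Both brackets are at most $0$, and they can vanish together. So $P(\Theta)=0$, and $\mu_{\beta,t}$ is the only measure above $\nu_{\beta,t}$ which attains the maximum in \eqref{rpv} for $\phi=-t\varphi$.

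Now take $\mu=\mu_{\beta,t}$ and $\nu=\nu_{\beta,t}$. The function $s\mapsto\nu(u_s)+s\mu(\varphi)$ is minimal at $s=t$, so $\nu(\dot u_t)=-\mu(\varphi)$. Differentiating $P(\Phi)=0$ gives
\begin{equation}\label{dG}
G_\beta=\frac{\nu(u_t)}{\nu(\psi)},\qquad G_t=1-\beta\,\frac{\mu(\varphi)}{\nu(\psi)}.
\end{equation}
If $G_\beta=0$, then $h(\mu)-h(\nu)=t\mu(\varphi)$ and $h(\nu)=\Delta\nu(\psi)$. Therefore
\begin{equation}\label{level}
G_\beta(\beta,t)=0\quad\Longrightarrow\quad t(\nu_{\beta,t})=t\ \text{ and }\ G(\beta,t)=D(\mu_{\beta,t}).
\end{equation}

\begin{proposition}\label{pchar}
The map $z$ is a bijection from the set of maximizers onto the set of critical points of $G$ at which $G=D$. Its inverse is $(\beta,t)\mapsto\mu_{\beta,t}$. In particular, every maximizer is an ergodic Gibbs state and is determined by its projection.
\end{proposition}

\begin{proof}
Let $\mu$ be a maximizer with projection $\nu$. Put $(\beta,t)=z(\mu)$ and $\delta=h(\nu)/\nu(\psi)$. Take any $\mu'\in\M(T)$, with projection $\nu'$. Since entropy is affine, we can differentiate $D((1-s)\mu+s\mu')$ at $s=0$. The derivative is at most $0$. After multiplication by $\nu(\psi)$, this reads
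\[
h(\nu')-\delta\nu'(\psi)+\beta\big[h(\mu')-h(\nu')-t\mu'(\varphi)\big]\le0,
\]
with equality for $\mu'=\mu$. (Thus $\mu$ is a weighted equilibrium state in the sense of \cite{F}.) As $\beta>0$, maximizing first over the measures above each $\nu'$ shows that $P(-\delta\psi+\beta u_t)=0$. It also shows that $\nu$ is the equilibrium state and that $\mu$ attains the maximum in \eqref{rpv}. Hence $\delta=\Delta(\beta,t)$, $\mu=\mu_{\beta,t}$ and $\nu(u_t)=0$. By \eqref{dG}, $(\beta,t)$ is critical, and $G(\beta,t)=D$.

Conversely, let $(\beta,t)$ be critical with $G=D$. By \eqref{dG} and \eqref{level}, $\mu_{\beta,t}$ is a maximizer and $z(\mu_{\beta,t})=(\beta,t)$.
\end{proof}

\subsection{Finiteness}\label{sfin}

\begin{proposition}\label{pfin}
If $\underline t=\overline t$, there is exactly one maximizer. If $\underline t<\overline t$, then:
\begin{enumerate}[(a)]
\item the set $\{G_\beta=0\}$ is the graph of an analytic function $\beta(t)$ on $(\underline t,\overline t)$, and $G_{\beta\beta}>0$ on it;
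\item the analytic function $\G(t)=G(\beta(t),t)$ is not constant, has maximum $D$, and its maximum points correspond bijectively to the maximizers;
\item there are finitely many maximizers.
\end{enumerate}
\end{proposition}

\begin{proof}
The measure $\nu^\circ=\nu_{0,t}$ does not depend on $t$, since it is the unique maximum point of $h(\nu)/\nu(\psi)$. The projections of the maximizers are the maximum points of $h(\nu)/\nu(\psi)+t(\nu)$. If $\underline t=\overline t$, the only one is $\nu^\circ$, and Proposition \ref{pchar} gives uniqueness. Assume now that $\underline t<\overline t$.

(a) Let $G_\beta(\beta,t)=0$. Then $t\in[\underline t,\overline t]$ by \eqref{level}. Suppose $t$ is an endpoint. Then $\nu(u_t)$ does not change sign on $\M(S)$, so $\Delta(\cdot,t)$ is monotone. A monotone convex function with a critical point is constant on a half-line. By analyticity, $\Delta(\cdot,t)$ is constant. Now \eqref{defG} forces $\nu(u_t)=0$ for all $\nu$, contrary to $\underline t<\overline t$.

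For $t\in(\underline t,\overline t)$, the integral $\nu(u_t)$ takes both signs. So $G(\beta,t)\to\infty$ as $\beta\to\pm\infty$, and $u_t$ is not cohomologous to a constant. At any zero of $G_\beta(\cdot,t)$ we have
\[
G_{\beta\beta}=P''(\Phi)(u_t,u_t)/\nu_{\beta,t}(\psi)>0 .
\]
By convexity there is exactly one zero, and it is analytic in $t$ by the implicit function theorem.

(b) By \eqref{level}, $\G\le D$, and $\G'(t)=G_t(\beta(t),t)$. The correspondence follows from Proposition \ref{pchar}. At $t^\circ=t(\nu^\circ)$ we have $G_\beta(0,t^\circ)=0$. Hence $t^\circ\in(\underline t,\overline t)$ and $\beta(t^\circ)=0$, and \eqref{dG} gives $\G'(t^\circ)=1$.

(c) By Lemma \ref{lusc}, the set $\{\G=D\}$ is a compact subset of $(\underline t,\overline t)$. By (b), it is discrete.
\end{proof}

Theorem \ref{t1} follows from Theorem \ref{tdim} and Propositions \ref{pchar} and \ref{pfin}. Part (a) also shows that the technical hypothesis (H) of \cite{L3} holds whenever $\underline t<\overline t$.

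\subsection{Criterion for uniqueness}\label{scrit}
Call a pair \emph{regular} if it has exactly one maximizer $\mu$ and
\[
G_{\beta\beta}G_{tt}-G_{\beta t}^2\ne0\quad\text{at }z(\mu).
\]
Let $\mathcal U$ be the set of carpets whose pair of potentials is regular.

\begin{proposition}\label{pcrit}
The regular pairs form an open subset of $\Hol_\theta(Y)\times\Hol_\theta(X)$. Moreover:
\begin{enumerate}[(a)]
\item if $\mu(\psi\circ\pi)/\mu(\varphi)$ does not depend on $\mu\in\M(T)$, the pair is regular;
\item if $\underline t=\overline t$, the pair is regular;
\item if $\underline t<\overline t$, the pair is regular if and only if $\G$ has a single maximum point $t_*$ and $\G''(t_*)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a regular pair with maximizer $\mu$. Apply the implicit function theorem to $\nabla G$. It gives a neighbourhood $V$ of $z(\mu)$ in which the function $G$ of every nearby pair has exactly one critical point, which is non-degenerate. By Lemma \ref{lusc}, $z$ sends all maximizers of nearby pairs into $V$. Proposition \ref{pchar} shows that these pairs are regular.

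(a) Let $\rho$ be the constant ratio. By \eqref{rpv}, $\nu(u_t)=\nu(u_0)-t\nu(\psi)/\rho$ for all $\nu$. Hence
\[
G(\beta,t)=\Delta(\beta,0)+t(1-\beta/\rho).
\]
This function has exactly one critical point, and its Hessian determinant is $-\rho^{-2}$.

(b) Let $t=\underline t=\overline t$. Then $\nu(u_t)=0$ for all $\nu$, so $\nu_{\beta,t}$ and $\mu_{\beta,t}$ do not depend on $\beta$. By \eqref{dG}, $G_{\beta\beta}=0$ and $G_{\beta t}\ne0$ at every $(\beta,t)$. Uniqueness was shown in Proposition \ref{pfin}.

(c) This follows from $\G''=G_{tt}-G_{\beta t}^2/G_{\beta\beta}$.
\end{proof}

\subsection{Proof of Theorem \ref{tdim}}\label{sdim}
Let $\omega\in X$, $\xi=\pi\omega$ and $s>0$. Let $k\le n$ be the least integers with $S_k\varphi(\omega)\ge s$ and $S_n\psi(\xi)\ge s$. Put $Q_s(\omega)=[\omega_1\dots\omega_k]\cap\pi^{-1}[\xi_1\dots\xi_n]$.

Write $f_{\omega_1}\circ\dots\circ f_{\omega_l}=(a,b)$. Bounded distortion gives $|b'|\asymp e^{-S_l\psi(\xi)}$ and $|\partial_xa|\asymp e^{-S_l\varphi(\omega)}$, and (H4) gives $|\partial_ya|\le C|b'|$ (see \cite[Section 2.2]{L3}). Hence $\chi(Q_s(\omega))$ has diameter $O(e^{-s})$. Conversely, let $\omega'\notin Q_s(\omega)$. Either $\pi\omega'$ differs from $\xi$ in the first $n$ places, or $\omega'$ differs from $\omega$ in the first $k$ places. Apply the same estimates to the common initial word. Since the first-level pieces are disjoint, we get $|\chi\omega'-\chi\omega|\ge ce^{-s}$ in both cases. So the sets $Q_s$ can replace balls of radius $e^{-s}$.

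The Gibbs property of $\mu_{\beta,t}$ and $\nu_{\beta,t}$ gives
\begin{equation}\label{square}
\begin{split}
\mu_{\beta,t}(Q_s(\omega))&\asymp\mu_{\beta,t}[\omega_1\dots\omega_k]\;\nu_{\beta,t}[\xi_{k+1}\dots\xi_n]\\
&\asymp\exp\big(-sG(\beta,t)+\beta S_nu_t(\xi)-S_ku_t(\xi)\big).
\end{split}
\end{equation}
For a maximizer, $\nu_{\beta,t}(u_t)=0$ and $G=D$. So its local dimension is $D$ almost everywhere.

Let $\mu$ be any ergodic measure, with projection $\nu$. For a $\mu$-generic point, $k\sim s/\mu(\varphi)$ and $n\sim s/\nu(\psi)$. The words $\omega_1\dots\omega_k$ and $\xi_{k+1}\dots\xi_n$ have statistics tending to $\mu$ and $\nu$. For sufficiently close statistics and large $s$, there are at most $e^{kh(\mu)+(n-k)h(\nu)+\varepsilon s}$ such pairs of words. Covering by the sets $Q_s$ gives $\hd\mu\le D(\mu)$.

It remains to prove $\hd\Lambda\le D$. For each $t<\overline t$ there is $\beta\ge0$ with $G(\beta,t)\le D$. Indeed, take $\beta=0$ if $t\le t(\nu^\circ)$. Otherwise $G_\beta(0,t)<0$, and we take $\beta=\beta(t)>0$. Given $\omega$, let $t_\omega$ be the minimum of $t(\nu)$ over the limit points $\nu$ of the empirical measures of $\xi$. For rational $t\in(t_\omega-\varepsilon,t_\omega)$ we have
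\[
0<\liminf_{l\to\infty}S_lu_t(\xi)/l\le\varepsilon\max\varphi .
\]
By \eqref{square}, the lower local dimension of $\mu_{\beta,t}$ at $\chi\omega$ is at most $D+\varepsilon\max\varphi/\min\varphi$. Only countably many measures are used, so this number bounds $\hd\Lambda$. Let $\varepsilon\to0$.\qed

\section{Unique ergodic measure of full dimension}\label{s4}

We now prove Theorem \ref{t2}. The set $\mathcal U$ is open by Lemma \ref{lcode} and Proposition \ref{pcrit}. A general Sierpinski carpet has constant potentials, so (i) follows from Proposition \ref{pcrit}(a). Property (ii) follows from Theorem \ref{tdim} and Proposition \ref{pchar}. Property (iii) follows from Lemmas \ref{lcode} and \ref{lusc}.

It remains to prove density and (iv). By Proposition \ref{pcrit}(b), we need only consider a carpet $K$ with $\underline t<\overline t$. Write $\nu_t$, $\Delta_t$ and $\Phi_t$ for the objects attached to $(\beta(t),t)$. Let $J\subset(\underline t,\overline t)$ be a compact interval whose interior contains the maximum points of $\G$. For nearby pairs, the corresponding function is defined on $J$, has all its maximum points there, and depends analytically on the pair. Since $G_\beta(\beta(t),t)=0$, its derivative with respect to $\psi$ in the direction $g$ is
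\[
R_g(t)=-\Delta_t\,\frac{\nu_t(g)}{\nu_t(\psi)}.
\]
In particular $R_\psi(t)=t-\G(t)$. By Lemma \ref{lpert}(b), the function attached to $K_{\tau g}$ is
\begin{equation}\label{expand}
\G_{\tau g}=\G+\tau R_g+o(\tau)\quad\text{in }\mathrm C^2(J).
\end{equation}

\subsection{Density}
Take $g=\psi$, so that
\[
\G_{\tau\psi}(t)=(1-\tau)\G(t)+\tau t+o(\tau)\quad\text{in }\mathrm C^2(J).
\]
Let $t_*$ be the largest maximum point of $\G$. As $\tau\downarrow0$, the maximum points of $\G_{\tau\psi}$ accumulate only at maximum points of $\G$. Comparison with the value at $t_*$ shows that they are at least $t_*-o(1)$. So they converge to $t_*$.

Since $\G$ is analytic and not constant, there are $k\ge1$ and an interval $J_*$ around $t_*$ on which
\[
\G'(t)=-a(t)(t-t_*)^{2k-1},\qquad \G''(t)\le-c(t-t_*)^{2k-2},
\]
where $c>0$ and $a$ lies between two positive constants. A critical point $t\in J_*$ of $\G_{\tau\psi}$ satisfies $-\G'(t)=\tau+o(\tau)$, so $(t-t_*)^{2k-1}\asymp\tau$. Therefore
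\[
\G_{\tau\psi}''(t)\le-c'\tau^{1-1/(2k-1)}+o(\tau)<0 .
\]
Every critical point in $J_*$ is thus a non-degenerate local maximum, and so there is only one. By Proposition \ref{pcrit}(c), $K_{\tau\psi}\in\mathcal U$ for small $\tau>0$.

This perturbation does not change the $a_{ij}$, so it preserves $\mathcal L$. If $K$ is affine, we instead multiply the slope $b_i'$ by $|b_i'|^\tau$ and keep $b_i(0)$. The new potentials are exactly $((1+\tau)\psi,\varphi)$, and the same argument applies.

\subsection{Maximality}
Suppose that uniqueness holds in a neighbourhood of $K$ but $K\notin\mathcal U$. Then $\G$ has a single maximum point $t_*$, and $\G''(t_*)=0$. We first find a locally constant $g$ with $R_g''(t_*)>0$.

The function $\dot\Phi_{t_*}$ is not a coboundary. Otherwise $d\nu_t/dt$ would vanish at $t_*$, and differentiating $\nu_t(u_t)=0$ would give $\nu_{t_*}(\dot u_{t_*})=0$. By Liv\v sic's theorem, there is a word $v$ such that $A(t)=S_{|v|}\Phi_t(v^\infty)$ satisfies $A'(t_*)\ne0$. If $\bar\Phi_t$ is the normalization of $\Phi_t$, then
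\[
\nu_t[v^k]=\int\exp\big(S_{k|v|}\bar\Phi_t(v^k\xi)\big)\,d\nu_t(\xi).
\]
The linear maps $f\mapsto S_{k|v|}f(v^k\,\cdot)-S_{k|v|}f(v^\infty)$ are bounded on $\Hol_\vartheta$, uniformly in $k$. Also $\Delta_t=h(\nu_t)/\nu_t(\psi)>0$. So, for $g=-\mathbf 1_{[v^k]}$,
\[
R_g(t)=\exp\big(kA(t)+B_k(t)\big),
\]
with $B_k$ bounded in $\mathrm C^2(J)$. Hence $R_g''(t_*)/R_g(t_*)=k^2A'(t_*)^2+O(k)$, which is positive for large $k$. Fix such a $k$, and multiply $g$ by a small positive constant so that $|R_g'(t_*)|<1/2$.

Consider the carpets $K_{\tau(g+x\psi)}$, $x\in[-1,1]$. For small $\tau$ each has a unique maximizer. By Lemma \ref{lusc}, the corresponding maximum point $t_x$ is close to $t_*$ and continuous in $x$. Note that $R_\psi'(t_*)=1$ and $R_\psi''(t_*)=0$. On a fixed interval $(t_*-\eta,t_*]$ we have $\G'\ge0$ and $R_g'+R_\psi'>1/4$. By \eqref{expand}, $t_1>t_*$. In the same way $t_{-1}<t_*$. So $t_x=t_*$ for some $x$. But then
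\[
\G''_{\tau(g+x\psi)}(t_*)=\tau R_g''(t_*)+o(\tau)>0,
\]
which is impossible at a maximum point. This proves (iv) and completes the proof of Theorem \ref{t2}.\qed

\section{Several ergodic measures of full dimension}\label{s5}

In this section we prove Theorem \ref{t3}. By Theorem \ref{t2} we may assume $N\ge2$. We use the Poincar\'e-Miranda theorem: a continuous map $[-s,s]^N\to\mathbb R^N$ has a zero if, for each $k$, its $k$th component is positive on the face $x_k=-s$ and negative on the face $x_k=s$.

\subsection{Creating $N$ maxima}
A small continuous perturbation of a potential can create several equilibrium states, an idea going back to Israel \cite{I}. For the classical pressure, they merge when the perturbation is made H\"older. Here we use the non-linearity of $D(\mu)$ to keep them apart.

\begin{lemma}\label{lue}
Let $\nu\in\M(S)$ be ergodic and $0<c<h(\nu)$. Every neighbourhood of $\nu$ contains a measure of entropy $c$ which is the only invariant measure of some subshift.
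\end{lemma}

\begin{proof}
By the Birkhoff and Shannon-McMillan-Breiman theorems, for large $n$ there is a set $W$ of more than $e^{nc}$ words of length $n$ whose statistics are as close to $\nu$ as we wish. By Grillenberger's theorem \cite{Gr}, the full shift on $q$ symbols contains a uniquely ergodic subshift of any given entropy in $(0,\log q)$. Take such a subshift $Z\subset W^{\mathbb N}$ of entropy $nc$, with measure $\zeta$, and regard it as an $S^n$-invariant subset of $Y$. The subshift $\bigcup_{l=0}^{n-1}S^lZ$ is a factor of the tower of height $n$ over $Z$, so it is uniquely ergodic. Its measure $\frac1n\sum_{l=0}^{n-1}S^l_*\zeta$ has entropy $c$ and is close to $\nu$.
\end{proof}

Consider a pair with $\underline t<\overline t$. Projections of maximizers have positive entropy, so $D>\overline t$. Define
\begin{equation}\label{defE}
\E(\nu)=\frac{h(\nu)}{D-t(\nu)}-\nu(\psi),\qquad\nu\in\M(S).
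\end{equation}
This function is upper semicontinuous and has the sign of $h(\nu)/\nu(\psi)+t(\nu)-D$. So $\E\le0$, and its zeros are the projections of the maximizers.

\begin{lemma}\label{lwells}
Let $\varepsilon>0$. There are disjoint uniquely ergodic subshifts $Y_1,\dots,Y_N$, with measures $\zeta_1,\dots,\zeta_N$, and numbers $c_k\in[-\varepsilon,0]$ as follows. Let $g_\infty$ equal $c_k$ on $Y_k$ and $\varepsilon$ elsewhere. Then $\E(\nu)\le\nu(g_\infty)$ for all $\nu\in\M(S)$, with equality exactly at $\zeta_1,\dots,\zeta_N$.
\end{lemma}

\begin{proof}
Along a segment $p\mapsto(1-p)\nu+p\nu'$ in $\M(S)$, entropy is affine and bounded. The function $t(\cdot)$ has bounded first and second derivatives in $p$, by implicit differentiation of its defining equation. So $|d^2\E/dp^2|\le C_0$, with $C_0$ independent of the segment. Fix $\eta\in(0,1)$ with $(1+C_0)\sqrt\eta<\varepsilon$.

\emph{Choice of the subshifts.} Let $t_*$ be a maximum point of $\G$ and $\nu_*=\nu_{t_*}$. Fix numbers $0<h_1<\dots<h_N<h(\nu_*)$ close to $h(\nu_*)$, and then a small convex open neighbourhood $V$ of $\nu_*$. For $t$ near $t_*$, the ergodic measure $\nu_t$ lies in $V$, has entropy greater than $h_N$, and satisfies $t(\nu_t)=t$. Apply Lemma \ref{lue} to $N$ of these measures. We obtain uniquely ergodic subshifts $Y_k$ whose measures $\zeta_k\in V$ have entropy $h_k$, and for which the numbers $t_k=t(\zeta_k)$ are strictly increasing. The $Y_k$ are disjoint because their measures are distinct. If $h_1$ is close enough to $h(\nu_*)$ and $V$ is small, then $\E\ge-\eta$ on the convex hull of the $\zeta_k$. Put $c_k=\E(\zeta_k)$.

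\emph{Measures on $\bigcup Y_k$.} Let $\zeta=\sum p_k\zeta_k$ and $t=t(\zeta)$. By the mean value theorem, $\zeta_k(u_t)=\lambda_k(t_k-t)$, where $\lambda_k=-\zeta_k(\dot u_s)$ for some $s$ between $t$ and $t_k$. Set
\[
q_k=p_k\lambda_k(t_k-t),\qquad H_k=\frac{h_k}{\lambda_k(D-t_k)(D-t)} .
\]
Then
\[
\sum_kq_k=\zeta(u_t)=0,\qquad\zeta(g_\infty)-\E(\zeta)=\sum_kH_kq_k .
\]
As $V$ shrinks, the denominators of the $H_k$ tend to a common positive limit, uniformly in $(p_k)$. So for small $V$ we have $H_1<\dots<H_N$. Unless $\zeta$ is one of the $\zeta_k$, the $q_k$ are not all zero. The negative ones have smaller indices than the positive ones. Hence $\sum H_kq_k>0$.

\emph{Other measures.} Any other $\nu\in\M(S)$ has the form $(1-p)\zeta+p\nu'$, with $\zeta$ as above, $0<p\le1$, and $\nu'$ invariant with $\nu'(\bigcup Y_k)=0$. Let $e(s)=\E((1-s)\zeta+s\nu')$. We know that $e\le0$, $e(0)\ge-\eta$ and $|e''|\le C_0$. It follows that
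\[
e(p)\le e(0)+(1+C_0)\sqrt\eta\,p .
\]
For $p\ge\sqrt\eta$ the right side is non-negative. For $p<\sqrt\eta$, compare $e$ with its chord over $[0,\sqrt\eta]$. As $e(0)\le0$, we conclude that $\E(\nu)<(1-p)\E(\zeta)+p\varepsilon\le\nu(g_\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}(i)}
Let $K\in\Car$.

\emph{Step 1: we may assume $\underline t<\overline t$.} Suppose $\underline t=\overline t$. Choose $i$ with $m_i\ge2$, let $y_i$ be the fixed point of $b_i$, and let $\delta_i$ be the Dirac mass at $(i,i,\dots)\in Y$. Apply the construction in Lemma \ref{lpert} to the simple function system $\{a_{ij}(\cdot,y_i)\}_j$, with a small positive constant $g$ and large $n$. It gives $\mathrm C^1$ small functions $c_j$ which vanish at $0$ and $1$. Replacing $a_{ij}(x,y)$ by $a_{ij}(x,y)+c_j(x)$, for this $i$, gives a carpet whose potential $\varphi$ is strictly larger on $\pi^{-1}(i,i,\dots)$. So the positive number $t(\delta_i)$ decreases, while $t(\delta_{i'})$ is unchanged for $i'\ne i$.

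\emph{Step 2: at least $N$ maximizers.} From now on $D$ is the dimension of $K$. Let $\mathcal V\subset\Car$ be an arbitrarily small $\mathrm C^1$ open neighbourhood of $K$, on which $\overline t$ stays below a constant smaller than $D$. For $\tilde K\in\mathcal V$, define $\E_{\tilde K}$ by \eqref{defE}, using the potentials of $\tilde K$ and this fixed $D$. If $\max\E_{\tilde K}=0$, then $N(\tilde K)$ is the number of zeros of $\E_{\tilde K}$. Adding $g$ to $\psi$ subtracts $\nu(g)$ from \eqref{defE}. A uniform error $\delta$ in the potentials changes it by $O(\delta)$.

By Lemma \ref{lpert}, there is $\varepsilon>0$ such that $K_{g,n}\in\mathcal V$ whenever $|g|\le2\varepsilon$. Apply Lemma \ref{lwells} with this $\varepsilon$. Let $e_1,\dots,e_N$ be the indicator functions of disjoint clopen neighbourhoods of $Y_1,\dots,Y_N$. Cover $\M(S)$ by the compact sets
\[
W_0=\{\nu\colon\nu(e_k)\le\tfrac23\text{ for all }k\},\qquad
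W_k=\{\nu\colon\nu(e_k)\ge\tfrac23\}\quad(1\le k\le N).
\]
The sets $W_1,\dots,W_N$ are disjoint. For $x\in[-s,s]^N$ write $x\cdot e=\sum x_ke_k$. Then $|\nu(x\cdot e)|\le s$, and
\begin{equation}\label{faces}
\pm\nu(x\cdot e)\ge s/3\quad\text{if }\nu\in W_k\text{ and }x_k=\pm s .
\end{equation}
Let $M_k(\tilde K)=\max_{W_k}\E_{\tilde K}$, which is continuous in $\tilde K$, and let
\[
\mathcal T=\{\tilde K\in\mathcal V\colon M_0(\tilde K)<0,\ M_1(\tilde K)=\dots=M_N(\tilde K)=0\}.
\]

We claim that $\mathcal T\ne\emptyset$. For large $l$, let $g_l$ equal $c_k$ on the $l$-cylinders meeting $Y_k$, and $\varepsilon$ elsewhere. Then $g_l\uparrow g_\infty$. The upper semicontinuous functions $\E(\nu)-\nu(g_l)$ decrease, so their maxima on each compact set converge to the maximum of their limit. By Lemma \ref{lwells}, we can fix $s\in(0,\varepsilon/N)$ and then $l$ such that
\[
\max_{W_0}\big(\E(\nu)-\nu(g_l)\big)<-2s,\qquad
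0\le\max_{W_k}\big(\E(\nu)-\nu(g_l)\big)<s/6\quad(k\ge1).
\]
Consider $K_x=K_{g_l+x\cdot e,\,n}\in\mathcal V$ for $x\in[-s,s]^N$. By Lemma \ref{lpert}(a), for large $n$ the function $\E_{K_x}$ differs from $\E(\nu)-\nu(g_l+x\cdot e)$ by less than $s/6$. So $M_0(K_x)<0$. By \eqref{faces}, $M_k(K_x)$ is negative when $x_k=s$ and positive when $x_k=-s$. The Poincar\'e-Miranda theorem proves the claim.

\emph{Step 3: exactly $N$ maximizers.} With the $\mathrm C^r$ topology, $\mathcal T$ is locally closed in a Banach space, so it is a Baire space. Fix a metric on $\M(S)$. For $\eta>0$, let $\mathcal T_\eta$ be the set of $\tilde K\in\mathcal T$ such that, for each $k\ge1$, the zeros of $\E_{\tilde K}$ in $W_k$ form a set of diameter less than $\eta$. By upper semicontinuity, $\mathcal T_\eta$ is open in $\mathcal T$. We show that it is dense.

Let $\tilde K\in\mathcal T$. By Theorem \ref{t1}, the zeros of $\E_{\tilde K}$ are finitely many ergodic measures $\nu^1,\dots,\nu^q$. Number them so that $\nu^k\in W_k$ for $k\le N$. Distinct ergodic measures are linearly independent. So there is a locally constant $g$ with $\nu^k(g)=0$ for $k\le N$ and $\nu^k(g)=1$ for $k>N$. Apply Lemma \ref{lpert}(b) at $\tilde K$ to the directions $g+x\cdot e$, $x\in[-\frac14,\frac14]^N$. The resulting carpets $\tilde K_{\tau,x}$ satisfy
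\[
\E_{\tilde K_{\tau,x}}(\nu)=\E_{\tilde K}(\nu)-\tau\nu(g+x\cdot e)+o(\tau),
\]
uniformly in $\nu$ and $x$.

As $\tau\downarrow0$, the maximum points $\nu$ of this function on $W_k$ accumulate only at zeros of $\E_{\tilde K}$. Comparison with the value at $\nu^k$ gives $\nu(g)\le\frac12+o(1)$. So they converge to $\nu^k$, uniformly in $x$, and
\[
M_k(\tilde K_{\tau,x})=-\tau\nu^k(x\cdot e)+o(\tau).
\]
By \eqref{faces} and the Poincar\'e-Miranda theorem, for small $\tau$ there is $x$ at which $M_1,\dots,M_N$ all vanish. The condition $M_0<0$ persists. Hence $\tilde K_{\tau,x}\in\mathcal T_\eta$ for small $\tau$, and $\mathcal T_\eta$ is dense.

By Baire's theorem, $\bigcap_n\mathcal T_{1/n}$ is not empty. Any carpet in it lies in $\mathcal V$ and has exactly $N$ ergodic measures of full dimension.\qed

\subsection{Proof of Theorem \ref{t3}(ii)}
Choose distinct $A_1,\dots,A_N\in(2,3)$, and define $B_k>3$ by $1/A_k+1/B_k=2/3$. Let $x\in[-s,s]^N$, with $s$ so small that $A_k\pm s\in(2,3)$. For $n>N$ there is an affine carpet with $N$ groups of $n$ rows, and $n$ rectangles in each row, whose rectangles in group $k$ have height $n^{-A_k-x_k}$ and width $n^{-B_k}$.

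Here $u_t(\xi)=(1-tB_k)\log n$ when $\xi_1$ is in group $k$. So the potential $\Theta$ depends only on the group of the first symbol. By Proposition \ref{pchar}, every maximizer is a Bernoulli measure giving weight $p_k/n^2>0$ to each symbol of group $k$. For any probability vector $p$, the value of $D(\cdot)$ at this Bernoulli measure is
\[
d(p)=Q(p)+\varepsilon\frac{H(p)}{A(p)},\qquad Q(p)=\frac1{A(p)}+\frac1{B(p)},
\]
where $\varepsilon=1/\log n$, $H(p)=-\sum p_k\log p_k$, $A(p)=\sum p_k(A_k+x_k)$ and $B(p)=\sum p_kB_k$.

For $x=0$, strict convexity of $a\mapsto1/a$ gives $Q\le2/3$, with equality only at the vertices of the simplex. Near the $k$th vertex use the coordinates $(p_j)_{j\ne k}$. Since $Q$ is strictly convex on each edge, $\partial_jQ<0$ at that vertex. So we can fix small $\eta,s,c>0$ such that the following holds for all $x\in[-s,s]^N$. On $V_k=\{p_k\ge1-\eta\}$ we have $\partial_jQ\le-c$ for $j\ne k$. Where $\max_kp_k\le1-\eta$, we have $Q\le2/3-c$. In particular
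\[
\max_{V_k}Q=\frac1{A_k+x_k}+\frac1{B_k}.
\]
For large $n$, the Poincar\'e-Miranda theorem gives $x$ such that $\max_{V_k}d=2/3$ for all $k$. Moreover $d<2/3$ where $\max_kp_k\le1-\eta$. So each $V_k$ contains a maximum point of $d$, and there are none elsewhere.

A maximum point in $V_k$ has positive coordinates, so it is critical:
\[
\frac{\varepsilon}{A(p)}\log\frac{p_k}{p_j}=-\partial_jQ(p)+O(\varepsilon)\qquad(j\ne k).
\]
It therefore lies in the box $e^{-C/\varepsilon}\le p_j\le e^{-1/(C\varepsilon)}$, $j\ne k$, where $C$ is independent of $n$. On this box $\varepsilon\nabla H$ is bounded and $\operatorname{Hess}H\le-e^{1/(C\varepsilon)}\,\mathrm{Id}$. Hence
\[
\operatorname{Hess}d=\frac{\varepsilon}{A}\operatorname{Hess}H+O(1)
\]
is negative definite there for large $n$. So each $V_k$ contains exactly one maximum point, and the carpet has exactly $N$ ergodic measures of full dimension.\qed

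\end{document}
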